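\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\var}{\operatorname{var}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dpu}{\ensuremath{\mathcal{D}^{\forall\mathrm{pure}}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NEXP}{\ensuremath{\mathsf{NEXPTIME}}}

\title{Small Skolem Functions via Pure Assignments with Applications to DQBF of Bounded Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Small Skolem Functions via Pure Assignments}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Fixed parameter tractability}
\keywords{DQBF, QBF, Treewidth, Dependency Schemes, Skolem functions, Fixed-parameter tractability}

\begin{document}
\maketitle

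\begin{abstract}
Evaluating Dependency Quantified Boolean Formulas (DQBF) is \NEXP-complete, and few structural restrictions are known to help. The dependency graph of a DQBF joins variables that share a clause, and joins each existential variable to its dependencies. Evaluation is known to be fixed-parameter tractable in the treedepth of this graph. The case of treewidth has remained open.

We prove that DQBF is fixed-parameter tractable in the treewidth of the dependency graph, with no restriction on the prefix. Our tool is a notion of purity for a partial assignment, resembling the local purity of a single literal behind the dependency scheme \Dpu{}. It shows that if the dependency graph contains no subdivision of $K_h$, then a true DQBF has a model in which the number of variables read by each Skolem function is bounded in terms of $h$ alone.

It follows that DQBF is in \NP{} on every class of dependency graphs that excludes a topological minor, including planar graphs. In contrast, if clauses are represented by vertices, as in the incidence graph, then DQBF is \NEXP-complete already at constant pathwidth.
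\end{abstract}

\section{Introduction}

This work is related to the pure universal dependency scheme of Chew and Peitl~\cite{CP26}. Their insight is that a universal literal need not be pure in the whole formula for a dependency to be removed. It only has to be pure in the part of the formula that a repair of the Skolem functions can reach. We show that in a sparse formula a similar repair is always available whenever a Skolem function reads too many variables. We use this to settle the parameterised complexity of DQBF with respect to the treewidth of its dependency graph.

\subsection{Background}

Propositional satisfiability is fixed-parameter tractable (FPT) in the treewidth of the primal graph, which joins two variables when they share a clause. For Quantified Boolean Formulas (QBF) this remains true if the number of quantifier blocks is bounded~\cite{Chen04}. Without that bound, QBF is \PSPACE-complete at constant pathwidth~\cite{AO14}. A useful width measure for quantified formulas must therefore take the prefix into account.

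In a DQBF every existential variable comes with its own set of universal variables that it may depend on, and evaluation becomes \NEXP-complete~\cite{PRA01}. Such a prefix is naturally a graph, with an edge from each existential variable to each of its dependencies. Adding these edges to the primal graph gives what we call the \emph{dependency graph}.

Ganian, Peitl, Slivovsky and Szeider~\cite{GPSS20} began the parameterised study of DQBF with two FPT algorithms. One is for primal treewidth, and restricts how the dependency sets may interact. The other allows every prefix, and is for the \emph{treedepth} of the primal graph augmented with dependency edges. Treedepth is a much stronger restriction than treewidth: it is unbounded even on paths. This leaves the treewidth of the dependency graph as the natural open case. We know of no earlier result that gives polynomial time, or even membership in \NP, for each fixed value of it.

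The difficulty is that bounded treewidth does not bound the size of a dependency set. Already at treewidth two, an existential variable may depend on all universal variables. Its Skolem function is then an object of exponential size, which can neither be stored in a dynamic programming table nor be quantified in monadic second-order logic.

Our central result is that such large functions are never needed. If the dependency graph of a true DQBF has no subdivision of the complete graph $K_h$, then there is a model in which every Skolem function reads at most $2^{2^{O(h^2)}}$ variables (Theorem~\ref{thm:junta}). The bound does not depend on the size of the formula or of its dependency sets. From it we obtain an FPT algorithm for treewidth whose dependence on the parameter is elementary (Theorem~\ref{thm:fpt}). We also obtain membership in \NP{} for all classes that exclude a topological minor, and a subexponential algorithm for classes that exclude a minor (Corollary~\ref{cor:np}).

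Finally we show that the choice of graph matters. For satisfiability, the primal graph can be replaced by the incidence graph without losing tractability. For DQBF the same replacement restores \NEXP-completeness at constant pathwidth (Theorem~\ref{thm:hard}).

\subsection{Related Work}

Dependency schemes were introduced by Samer and Szeider~\cite{SS09}. Slivovsky and Szeider~\cite{SS16} proved the soundness of the reflexive resolution path scheme for Q-resolution, and Wimmer et al.~\cite{WSWB16} carried dependency schemes over to DQBF. Stronger schemes were found by Beyersdorff, Blinkhorn and Peitl~\cite{BBP24} and by Chew and Peitl~\cite{CP26}. Our argument shares three features with the last of these papers. Purity is tested only on the clauses that a change can affect, an idea that goes back to extended universal reduction~\cite{HSB14}. Some existential variables are replaced by copies with universal values substituted, as in independent extension~\cite{CP25}. Progress is measured by a count of dependencies that each repair decreases.

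For QBF there are several width measures that respect the prefix, including dependency treewidth~\cite{EGO18}, prefix pathwidth~\cite{EGO20} and the recent bilateral treewidth~\cite{GG26}. Despite its name, the first of these is not the parameter studied here. Lower bounds for parameters that ignore the prefix are given in~\cite{FGHSO23}. Eriksson et al.~\cite{ELOOPR24} treat QBFs with few existential variables and short clauses; see also~\cite{GL26}. They exploit large families of clauses with equal existential parts and disjoint universal parts. Lemma~\ref{lem:exist} is close to this in spirit, but the number of existential variables is unbounded in our setting.

We also use a technique from finite model theory, where a minimal object is shown to contain no large set of pairwise distant elements~\cite{AG94,ADK06,ADG08}. That sparse graphs contain such sets after a few deletions is due to Atserias, Dawar and Kolaitis~\cite{ADK06} for excluded minors, and to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO10} more generally. Lemma~\ref{lem:scatter} is a statement of this known kind. We prove it in order to have an explicit bound.

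\section{Preliminaries}

\subsection{Propositional Logic}

A clause is a disjunction of literals, and a CNF is a conjunction of clauses. We write $\bar l$ for the complement of a literal $l$ and $\var(C)$ for the variables of a clause $C$. Tautological clauses are assumed to have been deleted. For a vector of variables $a$ and a bit string $b$ of the same length, $[a\neq b]$ is the clause that is false exactly when $a=b$.

If $\sigma$ is an assignment and $\pi$ is a partial assignment, then $\sigma[\pi]$ agrees with $\pi$ on $\dom(\pi)$ and with $\sigma$ elsewhere. A Boolean function $g$ \emph{reads} a variable $u$ if flipping $u$ changes the value of $g$ on some input. The set of variables that $g$ reads is $\ess(g)$.

\subsection{Dependency Quantified Boolean Formulas}

A DQBF $\Phi$ consists of a set $U$ of universal variables, a set $E$ of existential variables, a dependency set $D_x\subseteq U$ for each $x\in E$, and a CNF $\phi$ over $U\cup E$. A QBF is the special case in which $D_x$ consists of the universal variables to the left of $x$.

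A \emph{Skolem function} for $x$ is a function $f_x\colon\{0,1\}^U\to\{0,1\}$ with $\ess(f_x)\subseteq D_x$. Given a family $f=(f_x)_{x\in E}$ of Skolem functions and $\sigma\in\{0,1\}^U$, we write $f(\sigma)$ for the assignment $x\mapsto f_x(\sigma)$. The family is a \emph{model} if $\sigma\cup f(\sigma)$ satisfies $\phi$ for every $\sigma$. The DQBF is \emph{true} if it has a model.

\subsubsection{Dependency Schemes}

We recall the scheme \Dpu{} of~\cite{CP26}. Let $u$ be a universal literal. A \emph{pure path} from $u$ to an existential literal $l_j$ is a sequence $C_1,l_1,\dots,C_j,l_j$ of clauses and literals, where $u\in C_1$, $l_i\in C_i$, $\bar l_i\in C_{i+1}$ and $\var(l_i)\neq\var(l_{i+1})$. Each $l_i$ must be existential and depend on $\var(u)$, and no $C_i$ may contain $\bar u$. The scheme keeps $u$ in $D_x$ only if there are pure paths from $u$ to one literal of $x$ and from $\bar u$ to the other. The resulting DQBF $\Dpu(\Phi)$ is computable in polynomial time and has the same truth value as $\Phi$~\cite[Section~3.2]{CP26}.

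\subsection{Graphs}

\begin{definition}
The \emph{dependency graph} $G(\Phi)$ has vertex set $U\cup E$. Two variables are adjacent if they occur in a common clause, or if one is an existential variable $x$ and the other belongs to $D_x$.
\end{definition}

Note that $D_x$ need not be a clique. A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called bags. Every edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. Its width is the largest bag size minus one. \emph{Treewidth} is the least possible width, and \emph{pathwidth} is the least width when the tree is a path. Every clique lies in some bag.

A \emph{subdivision of $K_h$} consists of $h$ vertices joined pairwise by internally disjoint paths. Graphs of treewidth $k$ contain no subdivision of $K_{k+2}$, planar graphs none of $K_5$, and graphs of maximum degree $d$ none of $K_{d+2}$.

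\begin{example}\label{ex:main}
For $n\geq 2$, let $x$ and $y$ both depend on all of $u_1,\dots,u_n$, and take the matrix
\[
\bigwedge_{i=1}^{n}(u_i\vee x\vee y)\wedge(\bar u_i\vee\bar x\vee\bar y).
\]
The bags $\{x,y,u_i\}$ show that the dependency graph has treewidth two. One model is $f_x=\neg\bigwedge_i u_i$ and $f_y=\neg\bigvee_i u_i$, in which both functions read all $n$ variables. The scheme \Dpu{} removes nothing, because each $u_i$ shares a clause with $x$ and $y$, and each $\bar u_i$ shares one with $\bar x$ and $\bar y$.
\end{example}

\section{Pure Assignments}

If a universal literal is pure, the existential player loses nothing by pretending that it is false. No literal in Example~\ref{ex:main} is pure. However, the two values $u_1=0$ and $u_2=1$ together present $x$ and $y$ with every requirement that they can ever face. In this section we define purity for such joint assignments.

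\subsection{Definition of a Pure Assignment}

Throughout this section we fix a DQBF $\Phi$, a model $f$ of $\Phi$ and a set $X$ of variables. Let $X_\exists=X\cap E$ and $X_\forall=X\cap U$. Only the Skolem functions of $X_\exists$ will be changed.

\begin{definition}
The \emph{head} of a clause $C$ consists of its literals over $X_\exists$, and the \emph{body} consists of all its other literals. The clause \emph{fires} at $\sigma\in\{0,1\}^U$ if $\sigma\cup f(\sigma)$ falsifies its body.
\end{definition}

Since $f$ is a model, $f(\sigma)$ satisfies the head of every clause that fires at $\sigma$.

\begin{definition}
A partial assignment $\pi$ to variables of $U\setminus X$ is \emph{pure} for $(f,X)$ if, whenever a clause fires at some $\sigma$, a clause with the same head fires at $\sigma[\pi]$.
\end{definition}

\begin{example}
Let $X$ be the set of existential variables that depend on $u$, and suppose that no clause containing a variable of $X$ contains $\bar u$. A clause that fires has a non-empty head, so it does not contain $\bar u$. The existential variables of its body do not depend on $u$. Hence it still fires after $u$ is set to $0$, and $u\mapsto0$ is pure. This is the simplest case of the local purity used in~\cite[Section~4]{CP26}.
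\end{example}

Our definition goes beyond this case in two ways. Variables outside $X$ may keep reading $\dom(\pi)$, and a clause that stops firing may be replaced by another.

\begin{example}
In Example~\ref{ex:main} take $X=\{x,y\}$. The only heads are $x\vee y$ and $\bar x\vee\bar y$. The assignment $u_1\mapsto0$ is not pure, since no clause with head $\bar x\vee\bar y$ fires at $(0,\dots,0)$, while one fires at $(1,0,\dots,0)$. Every assignment with $u_1\mapsto0$ and $u_2\mapsto1$ is pure. Substituting it into $f_x$ and $f_y$ gives the constant model $x=1$, $y=0$.
\end{example}

\subsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
Let $\pi$ be pure for $(f,X)$. Define
\[
f'_x(\sigma)=\begin{cases}f_x(\sigma[\pi])&\text{if }x\in X_\exists,\\ f_x(\sigma)&\text{otherwise.}\end{cases}
\]
Then $f'$ is a model of $\Phi$, and $\ess(f'_x)\subseteq\ess(f_x)\setminus\dom(\pi)$ for all $x\in X_\exists$.
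\end{lemma}

\begin{proof}
The inclusion holds because $f'_x$ is obtained from $f_x$ by substituting constants for $\dom(\pi)$. In particular, every $f'_x$ is a Skolem function.

Take a clause $C$ and an assignment $\sigma\in\{0,1\}^U$. Suppose first that $C$ does not fire at $\sigma$. Then $\sigma\cup f(\sigma)$ satisfies the body of $C$. So does $\sigma\cup f'(\sigma)$, because the body has no variable from $X_\exists$.

Now suppose that $C$ fires at $\sigma$. By purity, a clause with the same head fires at $\sigma[\pi]$, so $f(\sigma[\pi])$ satisfies this head. The head contains only variables from $X_\exists$, and on these $f'(\sigma)$ agrees with $f(\sigma[\pi])$. Hence $f'(\sigma)$ satisfies $C$.
\end{proof}

\subsection{Existence}

Fixing one universal variable may stop a nearby clause from firing. We can compensate by making another clause with the same head fire permanently. This requires fixing more variables, which may stop further clauses, so the repair spreads along paths of $G(\Phi)-X$. It need not continue through a clause whose head is already taken care of. As there are few possible heads, we can confine the repair to balls of bounded radius.

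\begin{definition}
If $C$ fires at $\sigma$, the \emph{demand} it makes at $\sigma$ is the pair consisting of $\sigma|_{X_\forall}$ and the head of $C$. The \emph{support} of $C$ is
\[
\supp(C)=\Bigl((\var(C)\cap U)\;\cup\bigcup_{z\in(\var(C)\cap E)\setminus X}D_z\Bigr)\setminus X .
\]
\end{definition}

We use three facts about these notions.
\begin{enumerate}
\item[(F1)] There are at most $2^{|X_\forall|}\,3^{|X_\exists|}\leq3^{|X|}$ possible demands.
\item[(F2)] Whether $C$ fires at $\sigma$ is determined by the values of $\sigma$ on $X_\forall\cup\supp(C)$. Indeed, this set contains the universal variables of the body and the dependency sets of the existential ones.
\item[(F3)] Any two variables of $\supp(C)$ are at distance at most $3$ in $G(\Phi)-X$. Indeed, each of them lies in the clique $\var(C)\setminus X$ or is adjacent to it.
\end{enumerate}

\begin{lemma}\label{lem:exist}
Let $q\geq3^{|X|}$ be an integer and let $m=q2^q$. Suppose that $u_1,\dots,u_m\in U\setminus X$ are pairwise at distance greater than $6q$ in $G(\Phi)-X$. Then there is a pure assignment for $(f,X)$ whose domain contains some $u_i$.
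\end{lemma}

\begin{proof}
Let $B_i(\rho)$ be the set of universal variables at distance at most $\rho$ from $u_i$ in $G(\Phi)-X$. The sets $B_1(3q),\dots,B_m(3q)$ are pairwise disjoint. Let $\Theta_i(\rho)$ be the set of all demands made, at any assignment, by clauses whose support is contained in $B_i(\rho)$.

\medskip\noindent\textbf{Choosing the radii.}
By (F1), at most $q$ of the $q+1$ inclusions in the chain
\[
\Theta_i(0)\subseteq\Theta_i(3)\subseteq\dots\subseteq\Theta_i(3q+3)
\]
are strict. So for every $i$ there is a radius $\rho_i\leq3q$ with $\Theta_i(\rho_i)=\Theta_i(\rho_i+3)$. There are at most $2^q$ sets of demands. Hence there are a set $\Theta$ and a set $I$ of $q$ indices such that
\[
\Theta_i(\rho_i)=\Theta_i(\rho_i+3)=\Theta\qquad\text{for all }i\in I.
\]

\noindent\textbf{Choosing the assignment.}
Since $|\Theta|\leq q$, we can give each $\theta\in\Theta$ its own index $i(\theta)\in I$. By the definition of $\Theta$, there are a clause $C_\theta$ with $\supp(C_\theta)\subseteq B_{i(\theta)}(\rho_{i(\theta)})$ and an assignment $\sigma_\theta$ at which $C_\theta$ makes the demand $\theta$. Let $\pi$ have domain $\bigcup_{i\in I}B_i(\rho_i)$. On the ball with index $i(\theta)$ it agrees with $\sigma_\theta$, and on the remaining balls it is $0$. This is well defined because the balls are disjoint. The domain contains $u_i$ for each $i\in I$.

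\medskip\noindent\textbf{Purity.}
Let $C$ fire at $\sigma$ and make the demand $\theta$ there. Note that $\sigma[\pi]$ agrees with $\sigma$ on $X_\forall$. If $\supp(C)$ is disjoint from $\dom(\pi)$, then $C$ itself fires at $\sigma[\pi]$, by (F2).

Otherwise $\supp(C)$ meets $B_i(\rho_i)$ for some $i\in I$. By (F3) it is contained in $B_i(\rho_i+3)$, so $\theta\in\Theta$. The assignments $\sigma[\pi]$ and $\sigma_\theta$ agree on $X_\forall$, where both are given by the first component of $\theta$. They agree on $\supp(C_\theta)$ by the choice of $\pi$. By (F2), $C_\theta$ fires at $\sigma[\pi]$. Its head is the second component of $\theta$, which is the head of $C$.
\end{proof}

\section{Small Skolem Functions}

To apply Lemma~\ref{lem:exist} we need many variables that are far apart once a set $X$ is deleted. The required distance grows with $|X|$, so it is essential that our bound on $|X|$ does not grow with the distance.

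\subsection{Scattered Sets}

\begin{lemma}\label{lem:scatter}
Let $h,r,m\geq2$, and let $G$ be a graph with no subdivision of $K_h$. Let $A$ be a set of at least
\[
N(h,r,m)=\bigl(4m(r+1)h^2\bigr)^{(r+1)^h}
\]
vertices of $G$. Then there is a set $X$ of fewer than $h$ vertices such that some $m$ vertices of $A\setminus X$ are pairwise at distance greater than $r$ in $G-X$.
\end{lemma}

\begin{proof}
Suppose that there is no such $X$. Put $c=4m(r+1)$ and $n_h=h^2$, and let $n_j=(cn_{j+1})^r$ for $0\leq j<h$. Then $cn_j\leq(cn_{j+1})^{r+1}$, so $n_0\leq N(h,r,m)$.

\medskip\noindent\textbf{Induction hypothesis} (on $j\leq h$):
There are a set $X$ of $j$ vertices and $n_j$ pairwise disjoint connected vertex sets in $G-X$, called \emph{pieces}. Every piece contains a vertex of $A$ and a neighbour of each vertex of $X$.

\medskip\noindent\textbf{Base case:}
Take $X=\emptyset$ and $n_0$ singletons from $A$.

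\medskip\noindent\textbf{Induction step:}
Let $j<h$ and $\Delta=(2r+1)n_{j+1}+1$. Then $n_j>m\Delta^r$. Mark one vertex of $A$ in each piece, and measure all distances in $G-X$. Take a maximal set of marked vertices that are pairwise at distance greater than $r$. By our assumption it has fewer than $m$ members. By maximality, one of them, say $a$, is within distance $r$ of more than $\Delta^r$ marked vertices.

Take a breadth-first search tree of $G-X$ rooted at $a$, and keep only the paths from $a$ to these marked vertices. The resulting tree has depth at most $r$ and more than $\Delta^r$ vertices, and all its leaves are marked. If every vertex had fewer than $\Delta$ children, the tree would have at most $\sum_{i=0}^r(\Delta-1)^i\leq\Delta^r$ vertices. So some vertex $v$ has at least $\Delta$ children.

Descend from $\Delta$ of these children to leaves. This gives $\Delta$ pairwise disjoint paths that avoid $v$. Each has at most $r$ vertices, starts at a neighbour of $v$, and ends at the marked vertex of a piece, which we call \emph{its} piece. Different paths have different pieces. At most one of these pieces contains $v$, so we can keep $\Delta-1$ paths whose pieces avoid $v$.

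Say that two of these paths conflict if one meets the piece of the other. Each path meets at most $r$ pieces, so the conflict graph has average degree at most $2r$. By Tur\'an's theorem it has an independent set of size $(\Delta-1)/(2r+1)=n_{j+1}$. Unite each path in this set with its piece. The unions are connected and pairwise disjoint, and they avoid $X\cup\{v\}$. Each contains a vertex of $A$ and a neighbour of every vertex in $X\cup\{v\}$. This proves the hypothesis for $j+1$.

\medskip
For $j=h$ we have $h$ vertices and $h^2$ pieces. We can join every pair of these vertices by a path through a piece of its own. This is a subdivision of $K_h$, a contradiction.
\end{proof}

\subsection{Bounding the Number of Arguments}

For $h\geq2$ we put $q=3^{h-1}$ and define
\[
J(h)=N(h,\,6q,\,q2^q)=2^{2^{O(h^2)}}.
\]

\begin{theorem}\label{thm:junta}
Let $\Phi$ be a true DQBF such that $G(\Phi)$ contains no subdivision of $K_h$. Then $\Phi$ has a model in which every Skolem function reads fewer than $J(h)$ variables.
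\end{theorem}

\begin{proof}
Choose a model $f$ that minimises $\sum_{x\in E}|\ess(f_x)|$, and suppose that $|\ess(f_y)|\geq J(h)$ for some $y\in E$. Apply Lemma~\ref{lem:scatter} with $A=\ess(f_y)$, $r=6q$ and $m=q2^q$. We obtain a set $X$ with $3^{|X|}\leq q$, and variables $u_1,\dots,u_m\in\ess(f_y)\setminus X$ that are pairwise at distance greater than $6q$ in $G(\Phi)-X$. Both $u_1$ and $u_2$ are adjacent to $y$, so $y\in X$.

Lemma~\ref{lem:exist} gives a pure assignment for $(f,X)$ whose domain contains some $u_i$. Lemma~\ref{lem:sound} turns $f$ into a model $f'$ with $\ess(f'_x)\subseteq\ess(f_x)$ for all $x\in E$ and $u_i\notin\ess(f'_y)$. This contradicts the choice of $f$.
\end{proof}

The bound has to be at least exponential, even for graphs of bounded treewidth.

\begin{example}\label{ex:address}
Take universal variables $a=(a_1,\dots,a_k)$ and $d_b$ for $b\in\{0,1\}^k$, and one existential variable $y$ that depends on all of them. The matrix is
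\[
\bigwedge_{b\in\{0,1\}^k}([a\neq b]\vee\bar d_b\vee y)\wedge([a\neq b]\vee d_b\vee\bar y).
\]
The bags $\{a_1,\dots,a_k,y,d_b\}$ give a tree decomposition of width $k+1$. The only model is $y=d_a$, which reads all $k+2^k$ universal variables.
\end{example}

\section{Algorithmic Implications}

Theorem~\ref{thm:junta} does not tell us which variables a Skolem function should read. In this section we search for them.

\subsection{Fixed-Parameter Tractability}

The \emph{incidence graph} of a CNF has a vertex for each variable and each clause, and joins each clause to its variables. A function is \emph{elementary} if it is bounded by a tower of exponentials of fixed height. We use the following result, proved by Chen~\cite{Chen04} for primal treewidth. For the passage to incidence treewidth see Lampis, Mengel and Mitsou~\cite{LMM18}.

\begin{theorem}[\cite{Chen04,LMM18}]\label{thm:chen}
There is an elementary function $g_0$ such that a prenex CNF QBF $\Psi$ with three quantifier blocks and incidence treewidth $w$ can be evaluated in time $g_0(w)\cdot|\Psi|^{O(1)}$.
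\end{theorem}

\begin{theorem}\label{thm:fpt}
There is an elementary function $g$ such that a DQBF $\Phi$ whose dependency graph has treewidth $k$ can be evaluated in time $g(k)\cdot|\Phi|^{O(1)}$. If $\Phi$ is true, a model can be computed in the same time.
\end{theorem}

\begin{proof}
Compute $k$ and a tree decomposition of $G(\Phi)$ of width $k$ with Bodlaender's algorithm~\cite{Bod96}. Let $J=J(k+2)$. We construct an equivalent QBF $\Psi$ whose first block chooses the arguments and the truth table of each Skolem function.

Let $E_0$ be the set of existential variables with an empty dependency set, and let $E_1=E\setminus E_0$. For each $x\in E_1$ we introduce selectors $s_{x,j,u}$ for $1\leq j\leq J$ and $u\in D_x$, table entries $t_{x,a}$ for $a\in\{0,1\}^J$, and arguments $b_x=(b_{x,1},\dots,b_{x,J})$. The prefix of $\Psi$ is
\[
\exists\,(E_0,\ \text{all }s,\ \text{all }t)\quad\forall\,U\quad\exists\,(\text{all }b,\ E_1).
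\]
The matrix consists of $\phi$ and the following clauses, for all $x\in E_1$, $1\leq j\leq J$, $u\in D_x$ and $a\in\{0,1\}^J$:
\begin{align}
&\textstyle\bigvee_{v\in D_x}s_{x,j,v},\label{eq:some}\\
&(\bar s_{x,j,u}\vee\bar u\vee b_{x,j})\wedge(\bar s_{x,j,u}\vee u\vee\bar b_{x,j}),\label{eq:copy}\\
&([b_x\neq a]\vee\bar t_{x,a}\vee x)\wedge([b_x\neq a]\vee t_{x,a}\vee\bar x).\label{eq:table}
\end{align}

\noindent\textbf{Equivalence.}
Suppose that $\Phi$ is true. As $G(\Phi)$ has no subdivision of $K_{k+2}$, we can take a model $f$ from Theorem~\ref{thm:junta} with $h=k+2$. For each $x\in E_1$, write $f_x$ as a function of a list $u_{x,1},\dots,u_{x,J}$ of variables from $D_x$, allowing repetitions. Set exactly the selectors $s_{x,j,u_{x,j}}$ to true, let $t_x$ be the truth table of this function, and give $E_0$ its constant values from $f$. Answer each $\sigma$ with $b_{x,j}=\sigma(u_{x,j})$ and $x=f_x(\sigma)$. This satisfies all clauses, so $\Psi$ is true.

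Conversely, fix a winning assignment to the first block of $\Psi$. By~\eqref{eq:some} we can choose, for all $x$ and $j$, a variable $u_{x,j}\in D_x$ whose selector is true. By~\eqref{eq:copy} and~\eqref{eq:table}, every winning answer to $\sigma$ gives $x$ the value $t_{x,a}$, where $a=(\sigma(u_{x,1}),\dots,\sigma(u_{x,J}))$. This value depends only on $D_x$. Since winning answers satisfy $\phi$, these functions and the values of $E_0$ form a model of $\Phi$.

\medskip\noindent\textbf{Width.}
Start from the decomposition of $G(\Phi)$. To every bag that contains $x\in E_1$, add the variables $b_{x,j}$ and $t_{x,a}$ and the clauses~\eqref{eq:some} and~\eqref{eq:table} that belong to $x$. This adds $O(2^J)$ vertices for each such $x$. For every selector $s_{x,j,u}$, choose a bag containing $x$ and $u$. Attach to it a new leaf holding a copy of that bag, the selector and its two clauses~\eqref{eq:copy}. For every clause of $\phi$, choose a bag containing its variables, and attach a new leaf holding a copy of that bag and the clause. The result is a tree decomposition of the incidence graph of $\Psi$ of width $O((k+1)2^J)$.

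The size of $\Psi$ is $2^{O(J)}|\Phi|^{O(1)}$, and $J$ is elementary in $k$, so Theorem~\ref{thm:chen} gives the running time. Assigning a variable does not increase treewidth. We can therefore find a winning assignment to the first block one variable at a time, and read a model from it as above.
\end{proof}

The two forms of purity can be combined. Applying \Dpu{} first preserves the truth value and only deletes edges of the dependency graph.

\begin{corollary}
Evaluating a QBF or DQBF $\Phi$ is fixed-parameter tractable in the treewidth of $G(\Dpu(\Phi))$.
\end{corollary}

\subsection{Excluded Minors}

\begin{corollary}\label{cor:np}
Fix $h\geq2$.
\begin{enumerate}
\item Truth of DQBFs whose dependency graph has no subdivision of $K_h$ is in \NP. For planar dependency graphs it is \NP-complete.
\item A DQBF $\Phi$ with $n$ variables whose dependency graph has no $K_h$ minor can be evaluated in time $2^{O(\sqrt n\log n)}\cdot|\Phi|^{O(1)}$.
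\end{enumerate}
\end{corollary}

\begin{proof}
Call a Skolem function a \emph{candidate} if it reads fewer than $J(h)$ variables. Each existential variable has $n^{O(1)}$ candidates, and each candidate is described by a list of variables and a table of constant size. The variables of a clause form a clique, so there are fewer than $h$ of them. Once their candidates are chosen, the value of the clause depends on at most $hJ(h)$ universal variables. We can therefore check in polynomial time that it is always satisfied. With Theorem~\ref{thm:junta} this proves membership in \NP.

Hardness is inherited from 3-SAT with a planar incidence graph~\cite{Lic82}, since replacing a clause vertex of degree at most three by a clique on its neighbours preserves planarity.

For the second claim, choosing the candidates is a constraint satisfaction problem with domain size $n^{O(1)}$ and one constraint for each clause. The scope of each constraint is a clique of $G(\Phi)$. The separator theorem of Alon, Seymour and Thomas~\cite{AST90} yields a tree decomposition of $G(\Phi)$ of width $O(\sqrt n)$ in polynomial time. Dynamic programming over it has $n^{O(\sqrt n)}$ states per bag.
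\end{proof}

\section{Separation from the Incidence Graph}

Theorem~\ref{thm:fpt} fails without the dependency edges unless $\mathsf{P}=\PSPACE$~\cite{AO14}. We now show that the cliques on the clauses are needed too. Let $I(\Phi)$ be the incidence graph of the matrix, together with an edge $xu$ for all $x\in E$ and $u\in D_x$. Its treewidth exceeds that of $G(\Phi)$ by at most one, but it can be far smaller, because long clauses are cheap in $I(\Phi)$.

We reduce from a problem of Gottesman and Irani~\cite{GI13}. They give a fixed finite set $T$ of tiles, relations $H,V\subseteq T\times T$ and a tile $\tau_0$ for which the following problem is \NEXP-complete. Given $M$ in binary, decide whether the $M\times M$ grid can be tiled so that horizontal neighbours are in $H$, vertical neighbours are in $V$, and all four corners carry $\tau_0$.

\begin{theorem}\label{thm:hard}
There is a constant $k$ such that truth of DQBFs $\Phi$ for which $I(\Phi)$ has pathwidth at most $k$ is \NEXP-complete.
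\end{theorem}

\begin{proof}
Membership holds for all DQBFs. For hardness let $M$ have $n$ bits, and number rows and columns from $0$ to $M-1$. Let $A$ and $B$ be two vectors of $2n$ universal variables, each read as a pair of $n$-bit coordinates. For each $\tau\in T$, introduce an existential variable $x_\tau$ that depends on $A$ and one $y_\tau$ that depends on $B$. Consider the following rules, each of which requires some clauses under a condition on $(A,B)$.
\begin{itemize}
\item Always: $\bigvee_{\tau\in T}x_\tau$.
\item If $A=B$: $\bar x_\tau\vee y_\tau$ for all $\tau$.
\item If $A$ and $B$ lie in the grid and $B$ is the right neighbour of $A$: $\bar x_\tau\vee\bar y_{\tau'}$ for all $(\tau,\tau')\notin H$.
\item The same for vertical neighbours and $V$.
\item If $A$ is a corner of the grid: $\bar x_\tau$ for all $\tau\neq\tau_0$.
\end{itemize}
Functions obeying the rules exist if and only if a tiling exists. Given a tiling, extend it arbitrarily outside the grid and let $x$ and $y$ indicate the tiles at $A$ and $B$. Given such functions, place at each cell $A$ some tile $\tau$ with $x_\tau(A)=1$. The second rule gives $y_\tau(A)=1$, and the remaining rules make this a valid tiling.

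The conditions only involve equality, order and successor on binary numbers. So one fixed deterministic automaton decides all of them by reading, for $i=1,\dots,n$, the $i$th bits of the four coordinates and of $M-1$, starting from the least significant. We may take its states to be the bit strings of some constant length. Let $p_0$ be its initial state, and introduce vectors $p_1,\dots,p_n$ of universal variables that describe a claimed run.

For each $i$ introduce an existential variable $e_i$. It depends only on the variables of $p_{i-1}$ and $p_i$ and on the four $i$th coordinate bits. Add a constant number of \emph{local} clauses over these variables, stating that $e_i$ is false if the $i$th transition is correct. For every rule, every clause $C$ that it requires and every state $p$ that reports its condition to hold, add the \emph{long} clause
\[
C\vee[p_n\neq p]\vee e_1\vee\dots\vee e_n .
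\]
Let $\Phi$ be the resulting DQBF, which is computable in polynomial time. If functions obeying the rules exist, we obtain a model by making $e_i$ true exactly when the $i$th transition is incorrect. Conversely, take a model and any pair $(A,B)$. On the correct run all $e_i$ are false, so the long clauses enforce the rules at $(A,B)$. Thus $\Phi$ is true if and only if a tiling exists.

There are only a constant number of long clauses. Let the $i$th bag contain all of them, all $x_\tau$ and $y_\tau$, and $p_n$. Add to it $e_i$, the dependencies of $e_i$ and the local clauses of $e_i$. These $n$ bags form a path decomposition of $I(\Phi)$ of constant width.
\end{proof}

\section{Conclusion}

We have defined purity for partial assignments, and used it to show that true DQBFs with sparse dependency graphs have Skolem functions with boundedly many arguments. As a result, DQBF is fixed-parameter tractable in the treewidth of the dependency graph, while the incidence version is \NEXP-complete at constant width.

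Our bounds are not tight. The number of arguments needed at treewidth $k$ lies between the exponential of Example~\ref{ex:address} and the double exponential of Theorem~\ref{thm:junta}, and the running time of Theorem~\ref{thm:fpt} is far from practical. We also do not know whether Theorem~\ref{thm:junta} extends to dependency graphs of bounded expansion or bounded degeneracy. For such graphs the size of the deleted set in Lemma~\ref{lem:scatter} cannot be bounded independently of the distance, so another argument would be needed.

\end{document}
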